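\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newenvironment{pf}{\noindent{\it Proof:}\quad}{\hfill$\Box$\vskip 12pt}
\newcommand{\BH}{\mathbf{H}}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\LC}{\mathcal{L}}
\newcommand{\e}{\epsilon}
\newcommand{\step}[1]{\vspace{.2cm}\noindent{\bf Step #1:}}
\newcommand{\pstep}[1]{\vspace{.2cm}\noindent{\em Proof of Step #1:}}

\begin{document}

\title[Minimal Surfaces and Dirichlet Domains]{Closed Minimal Surfaces, Dirichlet Domains and Schottky Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a complete hyperbolic $3$-manifold contains no closed minimal surface if one of its Dirichlet domains has no edges. The same holds for the manifolds defined by reflections in a circle packing. We show that the Hausdorff dimensions of the Schottky manifolds which do contain a closed minimal surface fill exactly the interval $(1,2)$. We also find a family of exceptions missing from Coskunuzer's existence theorem.
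\end{abstract}

\maketitle

\section{Introduction}

Every hyperbolic $3$-manifold of finite volume contains a closed embedded minimal surface \cite{Pi,CHMR}. When the volume is infinite there need not be one, and Coskunuzer \cite{Co} raised the problem of telling the two situations apart.

\begin{question}\label{ques}
For which Kleinian groups $\Gamma$ is there a closed embedded minimal surface in $\BH^3/\Gamma$?
\end{question}

The main theorem of \cite{Co} asserts existence for finitely generated $\Gamma$, apart from three classes: geometrically infinite products, handlebodies, and manifolds with rank-$1$ cusps. The negative examples given there are $\BH^3$ and the Fuchsian Schottky manifolds, and it is suggested that no Schottky manifold contains a closed minimal surface. Coskunuzer, Huang, Lowe and Vargas Pallete \cite{CHLV} disproved this in every rank $g\geq2$. They also found finite area minimal surfaces in many manifolds with rank-$1$ cusps, and related the product case to the Hass--Thurston conjecture on minimal foliations. Thus both answers occur among Schottky manifolds, and one wants geometric criteria that separate them.

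Our main result is such a criterion. It needs no assumption on the topology or the cusps.

\begin{thm}\label{thm-edge}
Suppose that $\BH^3/\Gamma$ contains a closed immersed minimal surface. Then every Dirichlet domain of $\Gamma$ has an edge. The same is true for every discrete group of isometries of $\BH^3$ containing $\Gamma$.
\end{thm}

For a Schottky group, having a Dirichlet domain without edges is a condition that can be checked on a set of generators. The second sentence of the theorem gives further examples.

\begin{cor}\label{cor-packing}
Let $G$ be generated by the reflections in finitely many circles which bound discs with disjoint interiors, and let $\Gamma\subset G$ be the orientation preserving subgroup. Then $\BH^3/\Gamma$ contains no closed minimal surface.
\end{cor}

Four mutually tangent circles give the manifold whose limit set is the Apollonian gasket. It has rank-$1$ cusps and contains totally geodesic surfaces of finite area, but it contains no closed minimal surface.

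Next we determine what the Hausdorff dimension $\delta$ of the limit set says about Question \ref{ques}.

\begin{thm}\label{thm-dim}\
\begin{enumerate}
\item A Schottky manifold with $\delta\leq1$ contains no closed minimal surface.
\item In every rank $g\geq 2$ there are Schottky manifolds with $\delta$ arbitrarily close to $1$ which contain a closed embedded stable minimal surface. If $g\geq4$, every value $\delta\in(1,2)$ occurs.
\item Every value $\delta\in(0,1.305)$ occurs for a Schottky manifold of rank $3$ with no closed minimal surface.
\end{enumerate}
\end{thm}

Part (1) is short and is probably known to experts. It is close to the lower bounds for critical exponents in \cite{Ka,Sa}. The new information is in parts (2) and (3).

Finally, let $N_{k,m}$ be the boundary connected sum of $k$ copies of $T^2\times[0,1]$ and $m$ solid tori. Its fundamental group is a free product of abelian groups.

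\begin{thm}\label{thm-comp}
The interior of $N_{k,m}$ has a geometrically finite hyperbolic structure without rank-$1$ cusps which contains no closed minimal surface. If $k+m\geq2$, it has another such structure which contains a closed embedded stable minimal surface.
\end{thm}

For $k\geq1$ these manifolds belong to none of the three excluded classes. So the list of exceptions in \cite{Co} has to be enlarged.

\vspace{.2cm}

\noindent{\em Outline of the Proof:} For Theorem \ref{thm-edge}, we place a horoball at each point at infinity, of a size determined by an orbit of the group. We expand all of them at the same rate until one touches the minimal surface. This gives a lower bound $-1$ for one principal curvature. If the Dirichlet domain has no edges, the touching horoball lies in a one-parameter family of horoballs tangent to a single round ball. This forces the other principal curvature to exceed $1$, which contradicts minimality. Envelopes of horospheres go back to Epstein \cite{Ep}. The way we choose their sizes is borrowed from the convex hull construction of Epstein and Penner \cite{EP} and from the regular domains of Mess and Bonsante \cite{Me,Bon}.

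For the existence results, we start from a cusped Fuchsian surface and turn its cusps into very wide rank-$2$ cusps. We join the two sides of the surface by minimal arches across these cusps, and then Dehn fill. Such fillings appear in the work of Kerckhoff and Thurston \cite{KT}.

\vspace{.2cm}

\noindent{\em Remaining Cases:} These results fall short of a full answer to Question \ref{ques}. We do not settle the geometrically infinite product case or the Hass--Thurston conjecture. Our conditions for Schottky manifolds are also not necessary and sufficient.

Section \ref{sec-prelim} fixes notation and states the results we quote. Section \ref{sec-main} contains the proofs, and Section \ref{sec-final} discusses what is left open.

\section{Preliminaries}\label{sec-prelim}

Kleinian groups are torsion-free and preserve orientation. A {\em discrete group of isometries} may contain torsion and reflections.

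\subsection{The Hyperboloid Model.}

On $\BR^{3,1}$ put $x\cdot y=x_0y_0-x_1y_1-x_2y_2-x_3y_3$. Then $\BH^3=\{x\cdot x=1,\ x_0>0\}$, with metric $\langle e,f\rangle=-e\cdot f$. We call $v$ {\em causal} if $v\cdot v\geq0$ and $v_0>0$, and {\em timelike} if moreover $v\cdot v>0$. An interior point of the segment between two non-proportional causal vectors is timelike.

Let $\LC$ be the cone of causal vectors $\xi$ with $\xi\cdot\xi=0$. Its rays are the points of the sphere at infinity. For $\xi\in\LC$, the function $b_\xi(x)=\log(\xi\cdot x)$ is a Busemann function. Its Hessian is the metric minus $db_\xi\otimes db_\xi$. Hence on a minimal surface $\Sigma$,
\begin{equation}\label{eq-bus}
\Delta_\Sigma b_\xi=2-|\nabla^\Sigma b_\xi|^2\geq1 .
\end{equation}

\subsection{Dirichlet Domains and Sites.}

Let $G$ be a discrete group of isometries, and let $o\in\BH^3$ have trivial stabilizer. The {\em Dirichlet domain} $D$ is the set of points which are at least as close to $o$ as to any other point of $Go$. An {\em edge} is a nonempty intersection of two faces inside $\BH^3$.

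Suppose $D$ has no edges. Then its faces are disjoint complete planes, which may be tangent at infinity. We call the translates of $D$ {\em tiles} and the translates of its faces {\em walls}. Distinct walls are disjoint, so the graph dual to the tiling is a tree. The centers of adjacent tiles are mirror images in their common wall.

\begin{lem}\label{lem-BM}\cite{BM},\cite[Chapter 12]{Ra}
If $D$ has finitely many faces, then each point at infinity is a conical limit point of $G$ or lies in the closure of a translate of $D$.
\end{lem}

We need a slightly more general notion. A {\em system of sites} for $G$ is a nonempty $G$-invariant set $O$ of causal vectors. It defines a function on $\LC$,
$$u(\xi)=\inf_{v\in O}\ \xi\cdot v ,$$
which is nonnegative, upper semicontinuous, $G$-invariant and homogeneous of degree one. The {\em cell} of $v\in O$ is the set where $u(\xi)=\xi\cdot v$. We call $\xi$ {\em simple} if, near $\xi$, the function $u$ is the minimum of at most two of the functions $\eta\mapsto\eta\cdot v$.

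If $O$ contains an orbit $Go\subset\BH^3$, then $u$ vanishes at every conical limit point. If $O=Go$, then the cell of $go$ contains all points at infinity in the closure of $gD$.

\subsection{The Critical Exponent.}

Let $\delta(\Gamma)$ be the exponent of convergence of the Poincar\'e series. For Schottky groups it equals the Hausdorff dimension of the limit set, and it is less than $2$.

\begin{lem}\label{lem-PS}\cite{Su}
If $\Gamma$ is non-elementary, then $\delta>0$, and there is a finite measure $\mu$, whose support is the limit set, such that $\Phi=\int e^{-\delta b_\xi}\,d\mu(\xi)$ is a $\Gamma$-invariant function on $\BH^3$.
\end{lem}

A sequence of representations {\em converges strongly} if it converges algebraically and the images converge geometrically to the image of the limit.

\begin{lem}\label{lem-cont}\cite{Mc1,BJ}
\begin{enumerate}
\item If $\Gamma_n\to\Gamma$ strongly, $\Gamma$ is geometrically finite and $\delta(\Gamma)\geq1$, then $\delta(\Gamma_n)\to\delta(\Gamma)$.
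\item For non-elementary finitely generated groups, $\delta$ is lower semicontinuous under algebraic convergence.
\item On the Schottky space of each rank $g\geq2$, which is connected, $\delta$ is continuous and takes all values in $(0,2)$.
\end{enumerate}
\end{lem}

\subsection{Dehn Filling and Barriers.}

\begin{lem}\label{lem-fill}\cite{BO,Br}
Let $M$ be geometrically finite without rank-$1$ cusps. Choose some of its cusps, and in each of them a sequence of distinct slopes. For large $n$ the filled manifold has a geometrically finite structure $M_n$ whose only cusps are the unfilled ones. These can be chosen so that $M_n\to M$ geometrically and the representations $\pi_1(M)\to\pi_1(M_n)$ converge to the holonomy of $M$.
\end{lem}

A {\em trap} is a compact connected domain $R$ with smooth disconnected boundary, whose mean curvature vector points strictly into $R$. A boundary component of $R$ is nonzero in $H_2(R)$. Minimizing area in this class gives the following.

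\begin{lem}\label{lem-trap}\cite{Fe,Ha}
The interior of a trap contains a closed embedded stable minimal surface.
\end{lem}

If $M$ contains a trap and $M_n\to M$ geometrically, then $M_n$ contains a trap for large $n$.

\section{The Main Results}\label{sec-main}

\subsection{The Obstruction.}

All of our obstructions involving fundamental domains come from the following statement.

\begin{thm}\label{thm-sites}
Let $O$ be a system of sites for a discrete group of isometries $G$, with $u\not\equiv0$. Assume one of the following.
\begin{itemize}
\item[(a)] Every $\xi$ with $u(\xi)>0$ is simple.
\item[(b)] $O$ is the orbit of the center of a Dirichlet domain with finitely many faces and no edges.
\end{itemize}
Then $\BH^3/\Gamma$ contains no closed immersed minimal surface, for any Kleinian group $\Gamma\subset G$.
\end{thm}

\begin{pf}
Suppose that there is such a surface. Step 1 finds a first touching horoball, and Step 2 estimates the curvature at the point of contact. Steps 3 and 4 derive a contradiction in cases (a) and (b).

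Let $X\subset\BH^3$ be the union of the $G$-translates of the preimage of the surface. Then $X=GX_0$ for a compact set $X_0$, and each point of $X$ lies on a minimal disc contained in $X$.

\step{1} After multiplying all sites by a positive constant, we have
\begin{equation}\label{eq-touch}
\eta\cdot y\geq u(\eta)\qquad\text{for all } y\in X,\ \eta\in\LC,
\end{equation}
and there are $x\in X$ and $\xi\in\LC$ with $\xi\cdot x=u(\xi)=1$.

\pstep{1} The ratio $u(\eta)/(\eta\cdot y)$ depends only on $y$ and the ray of $\eta$, and it is upper semicontinuous. So it has a positive maximum over $X_0$ and the sphere at infinity. By invariance this is its maximum over $X\times\LC$. Rescale the sites to make the maximum equal to $1$. \hfill$\Box$

\vspace{.2cm}

Let $\Sigma\subset X$ be a minimal disc through $x$. The function $y\mapsto\xi\cdot y$ on $\Sigma$ is minimal at $x$. Hence $\xi=x+N$, where $N$ is a unit normal of $\Sigma$ at $x$. Let $A$ be the second fundamental form with respect to $N$. A geodesic $y(s)$ of $\Sigma$ with $y(0)=x$ and $y'(0)=f$ satisfies
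$$y''(0)=|f|^2x+A(f,f)N,\qquad\text{so}\qquad \xi\cdot y''(0)=|f|^2-A(f,f).$$
In particular,
\begin{equation}\label{eq-upper}
A(f,f)\leq1\qquad\text{for every unit vector } f\in T_x\Sigma .
\end{equation}

Identify the sphere at infinity with $\{\eta\in\LC\mid \eta\cdot x=1\}$. Its tangent plane at $\xi$ is then $T_x\Sigma$. By a {\em curve with direction $e$} we mean a smooth curve $\eta(s)$, $0\leq s<\e$, in this sphere with $\eta(0)=\xi$ and $\eta'(0)=e$.

Since $\xi^\perp=T_x\Sigma\oplus\BR\xi$, every vector $v$ with $\xi\cdot v=1$ can be written uniquely as
$$v=x+\bar v-t\xi,\qquad \bar v\in T_x\Sigma,\quad t\in\BR .$$
Along a curve with direction $e$,
\begin{equation}\label{eq-first}
\frac{d}{ds}\Big|_{s=0}\eta(s)\cdot(x-v)=\langle e,\bar v\rangle .
\end{equation}
If the curve lies in the cell of a site $v$, then \eqref{eq-touch} and \eqref{eq-first} give $\langle e,\bar v\rangle\geq0$.

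\step{2} Let $k$ be a causal vector with $\xi\cdot k=1$ and $\bar k=0$. Suppose that $u(\eta)=\eta\cdot k$ along a curve with unit direction $e$. Then $A(e,e)\leq-1$, and $k$ is not timelike.

\pstep{2} We have $k=x-t\xi$ and $k\cdot k=1-2t$, so $t\leq\frac12$. For $a\in\BR$, let $y(s)$ be the geodesic of $\Sigma$ with $y(0)=x$ and $y'(0)=ae$, and put
$$h(s)=\eta(s)\cdot\big(y(s)-k\big).$$
By \eqref{eq-touch}, $h(s)\geq0$ for $s\geq0$. Also $h(0)=h'(0)=0$. Differentiating $\eta\cdot\eta=0$ twice gives $\eta''(0)\cdot\xi=-e\cdot e=1$. Therefore
$$0\leq h''(0)=t-2a+a^2\big(1-A(e,e)\big)\qquad\text{for all } a\in\BR .$$
Small positive values of $a$ show that $t>0$. The value $a=t$ then gives
$$A(e,e)\leq1-\frac1t\leq-1 .$$
If $k$ were timelike, we would have $t<\frac12$ and $A(e,e)<-1$. As $\Sigma$ is minimal, a unit vector $f\perp e$ would satisfy $A(f,f)>1$, contradicting \eqref{eq-upper}. \hfill$\Box$

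\step{3} The point $\xi$ is not simple.

\pstep{3} Suppose first that $u(\eta)=\eta\cdot v$ near $\xi$, for a single site $v$. Then $\langle e,\bar v\rangle\geq0$ for all $e$, so $\bar v=0$. Step 2 gives $A(e,e)\leq-1$ in every direction, which is impossible since $A$ is traceless.

Now suppose that $u(\eta)=\min(\eta\cdot v,\eta\cdot v')$ near $\xi$, and that both sites are needed. Then $\xi\cdot v=\xi\cdot v'=1$. Moreover $\bar v\neq\bar v'$, because otherwise $v-v'\in\BR\xi$ and one of the two functions is everywhere at most the other. By \eqref{eq-touch} and \eqref{eq-first},
$$\max\big(\langle e,\bar v\rangle,\langle e,\bar v'\rangle\big)\geq0\qquad\text{for all } e\in T_x\Sigma .$$
Hence $0$ lies on the segment $[\bar v,\bar v']$. In other words, $\bar k=0$ for some $k\in[v,v']$.

If $k$ is an interior point of $[v,v']$, it is timelike. The equation $\eta\cdot v=\eta\cdot v'$ defines a smooth curve through $\xi$, and $u(\eta)=\eta\cdot k$ on this curve near $\xi$. This contradicts Step 2.

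If $k$ is an endpoint, say $k=v$, then the curves with $\langle e,\bar v'\rangle<0$ start out in the cell of $v$. This open half-plane of directions contains two orthogonal unit vectors. Step 2 gives $A(e,e)\leq-1$ for both, again contradicting minimality. \hfill$\Box$

\vspace{.2cm}

This proves the theorem in case (a).

\step{4} Case (b) is impossible.

\pstep{4} As $u(\xi)>0$, Lemma \ref{lem-BM} shows that $\xi$ lies in the closure of a tile. If no wall passes through $\xi$, then the cell of this tile is a neighborhood of $\xi$, contrary to Step 3.

Otherwise, send $\xi$ to $\infty$ in the upper half-space model. The walls through $\xi$ become a locally finite family of parallel vertical planes. Two consecutive ones are faces of the same tile, since a wall separating them would also be vertical. So we obtain a chain of adjacent tiles with $\xi$ in their closures, indexed by an interval $J\subset\BZ$ with at least two elements. Let $v_j$, $j\in J$, be their sites.

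Consecutive centers are mirror images in vertical walls. Hence the centers lie in order on a horizontal line perpendicular to the walls. It follows that the vectors $\bar v_j$ lie in order on an affine line $\ell\subset T_x\Sigma$. This line is perpendicular to the common tangent direction $e$ of the boundary circles of the walls at $\xi$.

The circle between $v_j$ and $v_{j+1}$ lies in both cells, and it can be traversed in both directions. So $\langle\pm e,\bar v_j\rangle\geq0$, which means that $\ell$ passes through $0$.

We claim that $0$ lies between two consecutive vectors $\bar v_j$. If $J$ is unbounded above, then $\bar v_j$ tends to the corresponding end of $\ell$, because the orbit is discrete. Suppose instead that $J$ has a largest element $j$. That tile has finitely many faces, and only one of them passes through $\xi$. Its cell therefore contains a curve with direction $\bar v_j-\bar v_{j-1}$. This gives $\langle\bar v_j-\bar v_{j-1},\bar v_j\rangle\geq0$, so $0$ does not lie beyond $\bar v_j$. The same reasoning applies at the lower end of $J$, and the claim follows.

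Thus $\bar k=0$ for some $k\in[v_j,v_{j+1}]$. In case (b) all sites are timelike, so $k$ is timelike. On the circle between the two tiles we have $u(\eta)=\eta\cdot k$. This contradicts Step 2.
\end{pf}

\noindent{\em Proof of Theorem \ref{thm-edge}:} Suppose that $G\supset\Gamma$ has a Dirichlet domain $D$ with center $o$ and no edges. The image $\Gamma'\subset\Gamma$ of the fundamental group of the minimal surface is finitely generated. So it lies in the group $G'$ generated by a finite symmetric set of face pairings of $D$. Let $D'\supset D$ be the polyhedron bounded by the corresponding faces only.

We check that $D'$ is the Dirichlet domain of $G'$. Let $y\in D'$ and $g\in G'$, and follow the path from $o$ to $go$ in the dual tree. Each step reflects the current center in a wall, from the side containing $y$ to the other side. So the distance to $y$ never decreases, as required.

The minimal surface lifts to $\BH^3/\Gamma'$. This contradicts Theorem \ref{thm-sites}(b) applied to $G'$. \hfill$\Box$

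\vspace{.2cm}

\noindent{\em Proof of Corollary \ref{cor-packing}:} The polyhedron bounded by the mirrors is the Dirichlet domain of $G$ centered at any of its interior points, and it has no edges. \hfill$\Box$

\subsection{The Dimension Bound.}

\begin{lem}\label{lem-delta}
If $\BH^3/\Gamma$ contains a closed immersed minimal surface $\Sigma$, then $\delta(\Gamma)\geq1$. In the case of equality, $\Sigma$ is totally geodesic and $\Gamma$ acts cocompactly on a plane.
\end{lem}

\begin{pf}
If $\Gamma$ is elementary, then a Busemann function, or a sum of two of them, is $\Gamma$-invariant. By \eqref{eq-bus} it is strictly subharmonic on $\Sigma$, which is impossible.

Otherwise take $\Phi$ from Lemma \ref{lem-PS}. By \eqref{eq-bus},
$$\Delta_\Sigma\Phi=\delta\int e^{-\delta b_\xi}\Big((\delta+1)|\nabla^\Sigma b_\xi|^2-2\Big)\,d\mu(\xi).$$
The left side has integral zero over $\Sigma$, and $|\nabla^\Sigma b_\xi|\leq1$. Hence $\delta\geq1$.

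If $\delta=1$, then $|\nabla^\Sigma b_\xi|=1$ everywhere, for every $\xi$ in the limit set. So each geodesic plane tangent to a lift of $\Sigma$ contains the limit set in its boundary. The limit set has at least three points, so there is only one such plane. It is $\Gamma$-invariant and it covers $\Sigma$.
\end{pf}

\subsection{Traps Near a Fuchsian Group.}

Let $F$ be a finite area hyperbolic sphere with $g+1\geq3$ punctures, and let $\bar F$ be its compact core. Regard its group $\Gamma_0$ as a Kleinian group. It is free of rank $g$ and $\delta(\Gamma_0)=1$. Put $M_0=\BH^3/\Gamma_0$.

For the $j$-th cusp, choose upper half-space coordinates $(x,y,z)$ with $z>0$ such that $F$ lifts to $\{y=0\}$ and the cusp is generated by $a_j:x\mapsto x+1$. Let $w$ be large, and let $b_j$ be the translation $y\mapsto y+w$.

By Shimizu's lemma, the $\Gamma_0$-translates of the half-spaces $\{y\geq w/2\}$ and $\{y\leq-w/2\}$, taken over all $j$, are disjoint or equal. Remove the interiors of their images from $M_0$, and glue the resulting boundary components in pairs by the maps $b_j$. By the combination theorem \cite{Mas}, this gives a geometrically finite manifold $M_w$ whose only cusps are the rank-$2$ cusps $\{z>1\}/\langle a_j,b_j\rangle$.

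The manifold $M_w$ contains $F$, and $M_w\to M_0$ geometrically as $w\to\infty$. Topologically, it is obtained from $\bar F\times[0,1]$ by attaching a copy of $T^2\times[0,1]$ along each annulus of $\partial\bar F\times[0,1]$. The core of the $j$-th annulus is $a_j$.

\begin{lem}\label{lem-arch}
For large $w$, the manifold $M_w$ contains a trap.
\end{lem}

\begin{pf}
A surface which is invariant under translation in $x$ has area $\int z^{-2}ds$ per unit of $x$, where $s$ is Euclidean arclength on its profile. Hence the profile
$$\frac{dy}{ds}=\frac{z^2}{h^2}$$
defines a minimal arch of height $h$. Its width at height $h/2$ is $2ch$, where
$$c=\int_{1/2}^1\frac{r^2\,dr}{\sqrt{1-r^4}} .$$
Take $h=w/2c$, with $w$ so large that $h>4$, and center the arch at $y=w/2$. It meets the planes $\{y=0\}$ and $\{y=w\}$ transversally at height $h/2$. These planes project to the same end of $F$. The part of the arch between them projects to a minimal annulus in the $j$-th cusp, which joins the two sides of $F$.

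Let $E$ be the complement in $M_w$ of $F$ and of the parts of the cusps lying above these annuli. The metric completion of $E$ has a closed, piecewise smooth boundary. Its faces are the $g+1$ annuli and two copies of a compact part of $F$. All faces are minimal, and all interior angles equal $\pi/2+\arccos\frac14<\pi$.

Extend each face slightly. Since it has nonempty boundary, it carries a function $\psi$ without critical points. For large $K$, the function $\varphi=e^{K\psi}$ satisfies
$$\Delta\varphi+(|A|^2-2)\varphi>0 .$$
Push each face toward $E$ by the distance $\e\varphi$. For small $\e$, the new faces have mean curvature vector pointing strictly into $E$, and they still meet at angles less than $\pi$. Rounding the corners gives a smooth closed embedded surface $S$ with the same strict sign of mean curvature. It separates the cusps from the end of $M_w$.

The boundary of a large neighborhood of the convex core is compact and strictly convex, because $M_w$ has no rank-$1$ cusps. The region between $S$ and this surface is a trap.
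\end{pf}

The slope $b_ja_j^n$ meets $a_j$ once. So filling the $j$-th cusp along this slope attaches a solid torus to $\bar F\times[0,1]$ along a longitude, which does not change the homeomorphism type.

\vspace{.2cm}

\noindent{\em Proof of Theorem \ref{thm-dim}:} Part (1) follows from Lemma \ref{lem-delta}, since a Schottky group does not act cocompactly on a plane.

For part (2), fill all cusps of $M_w$ along the slopes $b_ja_j^n$. For large $n$, Lemma \ref{lem-fill} gives a convex cocompact handlebody $M_{w,n}$ of genus $g$, and the map $\Gamma_0\to\pi_1(M_{w,n})$ is an isomorphism. By Lemma \ref{lem-arch}, $M_{w,n}$ contains a trap for large $n$. By Lemma \ref{lem-trap}, it contains a closed embedded stable minimal surface.

Now let $w\to\infty$, and let $n=n(w)$ grow fast enough. The resulting Schottky representations of $\Gamma_0$ converge strongly to the inclusion. Hence $\delta\to1$ by Lemma \ref{lem-cont}(1).

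Next let $g\geq4$ and $d\in(1,2)$. Take one of these examples $\Gamma_1$, of rank $2$, with $\delta(\Gamma_1)<d$ and with a trap $R$. Take a path $\Gamma_2^s$, $0\leq s\leq1$, of Schottky groups of rank $g-2$ with $\delta(\Gamma_2^0)<d<\delta(\Gamma_2^1)$.

Choose a half-space $H_1$ whose closure misses its other $\Gamma_1$-translates and all lifts of $R$. After conjugating the path, there is also a half-space $H_2$ whose closure misses its other $\Gamma_2^s$-translates for all $s$. Position the groups so that the complements of $H_1$ and $H_2$ are disjoint, at distance $T$ from each other. By the combination theorem, $\Gamma^s=\Gamma_1*\Gamma_2^s$ is a Schottky group of rank $g$ whose quotient contains an isometric copy of $R$. Clearly $\delta(\Gamma^1)>d$.

For $s=0$, let $p$ be the midpoint of the common perpendicular of $\partial H_1$ and $\partial H_2$. For $\gamma$ in the $i$-th factor, let $|\gamma|$ be the displacement of the foot of this perpendicular on $\partial H_i$. An alternating word $\gamma_1\cdots\gamma_r$ moves $p$ by at least $\sum_l(|\gamma_l|+T-C)$, with $C$ independent of $T$. Fix an exponent less than $d$ at which the Poincar\'e series of both factors converge. For large $T$, the series of $\Gamma^0$ at this exponent is dominated by a convergent geometric series. So $\delta(\Gamma^0)<d$. By continuity, $\delta(\Gamma^s)=d$ for some $s$.

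For part (3), start from four mutually tangent discs and shrink them continuously to points. The orientation preserving subgroups of the reflection groups form a path of Schottky groups of rank $3$. None of their quotients contains a closed minimal surface, by Corollary \ref{cor-packing}. At one end of the path $\delta\to0$. At the other end, Lemma \ref{lem-cont}(2) shows that $\liminf\delta$ is at least the dimension of the Apollonian gasket, which is $1.3056\ldots$ \cite{Mc2}. The claim follows by continuity. \hfill$\Box$

\subsection{Compression Bodies.}\

\vspace{.2cm}

\noindent{\em Proof of Theorem \ref{thm-comp}:} Suppose first that $g=k+m\geq2$. The handlebody $\bar F\times[0,1]$ is a boundary connected sum of solid tori with longitudes $a_1,\dots,a_g$. Leave the first $k$ cusps of $M_w$ unfilled, and fill the others along $b_ja_j^n$. The result is the interior of $N_{k,m}$. For large $w$ and $n$ it contains a trap, and hence a closed embedded stable minimal surface.

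We now construct the structure without minimal surfaces. Fix $o\in\BH^3$. Choose half-spaces $H_1,\dots,H_{2m+k}$ at the same positive distance from $o$, bounded at infinity by disjoint closed discs.

For $i\leq m$, let $\gamma_i$ be the reflection exchanging $H_i$ and $H_{m+i}$, followed by the reflection in $\partial H_{m+i}$. The first reflection fixes $o$. Hence $\gamma_io$ and $\gamma_i^{-1}o$ are the mirror images of $o$ in $\partial H_{m+i}$ and $\partial H_i$.

For $i>2m$, write $H_i=\{y\mid y\cdot n_i\leq0\}$ with $n_i\cdot n_i=-1$ and $o\cdot n_i>0$. There is a unique $a>0$ for which $v_i=o+an_i$ lies in $\LC$. Since $a>2\,o\cdot n_i$, the point $v_i$ is interior to the disc at infinity of $H_i$. Moreover $\xi\cdot v_i\leq\xi\cdot o$ exactly on this disc. Let $P_i\cong\BZ^2$ be a parabolic group fixing $v_i$, with translations so long that the translates of the complementary closed disc are pairwise disjoint.

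By the combination theorem \cite{Mas}, the $\gamma_i$ and the $P_i$ generate their free product $\Gamma$. It is geometrically finite, its only cusps come from the $P_i$, and its quotient is the interior of $N_{k,m}$. Let $O$ be the union of the $\Gamma$-orbits of $o$ and the $v_i$. We verify condition (a) of Theorem \ref{thm-sites}.

The translates of the boundary circles of the $H_i$ are pairwise disjoint, and the regions between them form a tree. Assign $o$ to the complement of the original discs. Assign $v_i$ to the complement of the $P_i$-translates of the disc complementary to $H_i$. Extend the assignment equivariantly.

If adjacent regions have sites $v$ and $v'$, then $\xi\cdot v\leq\xi\cdot v'$ exactly on the side of their common circle which contains the region of $v$. Following paths in the tree, we see that $u(\xi)=\xi\cdot v$ on the region of $v$. In particular $u\not\equiv0$.

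Suppose that $\xi$ lies in no region. Then the ray from $o$ to $\xi$ crosses infinitely many translates of the complement of $\bigcup H_i$, entering and leaving each through different faces. As these faces have disjoint closures, the ray passes within a bounded distance of infinitely many points of $\Gamma o$. So $u(\xi)=0$. The function $u$ also vanishes at the translates of the $v_i$. Every other point has a neighborhood covered by at most two regions, so it is simple. Theorem \ref{thm-sites} now shows that $\BH^3/\Gamma$ contains no closed minimal surface. \hfill$\Box$

\section{Final Remarks}\label{sec-final}

\subsection{The Exceptional Manifolds.}

For a cusped manifold with one end, the proof in \cite{Co} truncates the cusps, changes the metric near the new boundary, and minimizes area in the homology class of the end. In $N_{k,m}$ this class is the sum of the cusp tori. The minimizer can then consist of tori lying where the metric was changed. Theorem \ref{thm-comp} shows that no other argument can cover these manifolds. It also shows that, for $k+m\geq2$, the answer depends on the hyperbolic structure and not only on the topology, as it does for handlebodies.

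\subsection{Classical Schottky Manifolds.}

A Schottky group is {\em classical} if it has some fundamental domain bounded by disjoint planes. Theorem \ref{thm-edge} applies when this domain is a Dirichlet domain. For a general classical group, the sites on the two sides of a face cannot be matched by the face pairings, and our proof does not apply.

\begin{question}
Can a classical Schottky manifold contain a closed minimal surface?
\end{question}

We also do not know the supremum of $\delta$ over Schottky manifolds without closed minimal surfaces. By Theorem \ref{thm-dim}, it is at least $1.305$.

\subsection{Geometrically Infinite Products.}

It is shown in \cite{CHLV} that, for a given closed surface, either every doubly degenerate manifold of bounded geometry contains a closed minimal surface, or one such manifold is foliated by them. The second possibility is expected never to occur; see \cite{An,WW}. This case of Question \ref{ques} is not addressed by our results.

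\end{document}
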